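\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\E}{\mathbb{E}}

\title{The Metric Distortion of Maximal Lotteries: Exact Bounds for All Ordered Weighted Social Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The metric distortion of a randomized social choice function (RSCF) is usually measured by the sum of the voters' costs. For this objective, the classical C2 maximal lottery (C2ML) rules are beaten by rules designed for the purpose. We show that the picture reverses once enough weight is placed on the worse-off voters. Firstly, we determine the metric distortion of C2ML rules for every ordered weighted social cost. It is given by an explicit formula, equals the distortion of a Condorcet winner, and is optimal among pairwise RSCFs. Secondly, we give a condition on the objective under which C2ML rules are optimal among \emph{all} RSCFs, which determines the optimal randomized distortion exactly. For the average cost of the worst-off $\gamma$-fraction of the voters, this optimality holds if and only if $\gamma\le 1/\sqrt2$, and the optimal distortion is then $\min(3,1+1/\gamma)$. Finally, for $1/2<\gamma\le1/\sqrt2$, no rule with utilitarian distortion below $3$ attains this value.
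\end{abstract}

\section{Introduction}

A voting rule has to choose an alternative from rankings alone, although the voters may care about the alternatives to very different degrees. The metric distortion framework \citep{ABEPS18} measures the resulting loss. Voters and alternatives lie in an unknown metric space, every voter ranks the alternatives by distance, and a rule is judged by the worst-case ratio between the social cost of its outcome and the optimal social cost.

If the social cost is the sum of the distances, the best deterministic rules have distortion $3$ \citep{GHS20}. The best \emph{randomized social choice functions (RSCFs)} have a distortion between $2.11264$ \citep{CR22} and $2.1248$ \citep{CFH26}. These guarantees are not attained by the classical rules of social choice theory. In particular, \emph{C2 maximal lottery (C2ML) rules}, which have a strong axiomatic foundation \citep{Fis84,BBS16}, have distortion $3$ \citep{CRWW24}. This led \citet{FL24} to ask how much is really lost by using established rules. They showed that such rules are optimal within restricted classes and perform well on sampled profiles.

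We approach the same question from another side. The sum of the distances is only one way to aggregate costs, and it ignores how they are distributed. The standard inequality-averse alternatives are the \emph{ordered weighted} social costs, which sort the voters' costs and give larger costs larger weights \citep{Wey81,Yag88}. They include the sum, the maximum, and the \emph{$\gamma$-centrum}, which is the average cost of the worst-off $\gamma$-fraction of the voters. For many of these objectives, it turns out that nothing at all is lost by using a C2ML rule.

\paragraph{Our Contribution.}
An ordered weighted social cost is described by a concave function $\varphi$, where $\varphi(u)$ is the total weight of the worst-off $u$-fraction of the voters. Firstly, we prove that every C2ML rule has a metric distortion of exactly
\begin{equation}\label{eq:D}
D_\varphi=\sup_{0\le\delta\le 1/2}\ \frac{1+\varphi(\frac12)+\varphi(\delta)}{\varphi(\frac12+\delta)}
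\end{equation}
for every such $\varphi$ (Theorem~\ref{thm:ml}). This is the distortion of the majority winner in two-alternative elections, so majority cycles cost a maximal lottery nothing in the worst case. No pairwise RSCF does better for any $\varphi$. It always holds that $1+\sqrt2\le D_\varphi\le 3$.

Secondly, every RSCF has a distortion of at least $1+2\varphi(\frac12)$ (Theorem~\ref{thm:all}). Hence, C2ML rules are optimal among all RSCFs whenever the supremum in \eqref{eq:D} is attained at $\delta=\frac12$. A single rule, which does not know $\varphi$, is optimal for all these objectives at once. If in addition $\varphi(\frac12)<1$, then every optimal RSCF has a utilitarian distortion of at least $3$. The rules that break the barrier of $3$ for the sum are therefore strictly worse than C2ML rules for these objectives.

Finally, we locate the exact boundary for the $\gamma$-centrum: C2ML rules are optimal among all RSCFs if and only if $\gamma\le1/\sqrt2$ (Theorem~\ref{thm:centrum}). We do not determine the optimal distortion for larger $\gamma$. In particular, the utilitarian case $\gamma=1$ remains open.

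\paragraph{Related Work.}

\begin{table}
\centering
\caption{The optimal metric distortion for the $\gamma$-centrum when the number of alternatives is unbounded. Bold entries are proven in this paper. For $\gamma\le\frac12$, the upper bound of $3$ for unrestricted rules was known.}
\label{tab:overview}
\begin{tabular}{lccc}
\toprule
 & \multicolumn{2}{c}{All RSCFs} & Pairwise RSCFs\\
 & Lower bound & Upper bound & Exact value\\
\midrule
$0<\gamma\le 1/2$ & $3$ & $3$ & $\mathbf{3}$\\
$1/2<\gamma\le 1/\sqrt2$ & $\boldsymbol{1+1/\gamma}$ & $\boldsymbol{1+1/\gamma}$ & $\boldsymbol{1+1/\gamma}$\\
$1/\sqrt2<\gamma<1$ & $\boldsymbol{1+1/\gamma}$ & $\boldsymbol{<1+2\gamma}$ & $\boldsymbol{1+2\gamma}$\\
$\gamma=1$ & $2.11264$ & $2.1248$ & $3$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:overview} summarizes the bounds for the centrum objectives. For the sum, \citet{CRWW24} gave the first RSCF with distortion below $3$. Their bound was improved by \citet{Fra26}, \citet{Ye26}, \citet{Sha26}, and \citet{CFH26}. Pairwise RSCFs cannot beat $3$ \citep{GKM17}, and the optimal distortion of majoritarian RSCFs is $4$ \citep{FL24}.

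Centrum objectives were brought into metric voting by \citet{GKM17}, whose \emph{fairness ratio} is the worst distortion over all $\gamma$. \citet{GHK18} showed that passing from the sum to any monotone symmetric norm increases the distortion by at most $2$. \citet{GHS20} gave a deterministic rule with a fairness ratio of $3$. These bounds are uniform over the objectives, whereas ours is exact for each of them. The median and other percentile objectives \citep{ABEPS18,AP17} are not convex and are not covered by our results.

The closest earlier work is the analysis of C2ML rules by \citet{CRWW24}, which is the case $\varphi(u)=u$ of our upper bound. We use the biased metrics of \citet{CR22}, and we follow \citet{CRWW24} in integrating over distances to the optimal alternative. Two of our intermediate inequalities, marked below, go back to their analysis. The new ingredients are a three-term decomposition of the voters' costs and an inequality for maximal lotteries that relates two different distance thresholds. Our lower bounds use variants of standard instances \citep{GKM17,CR22}.

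\section{Model}

A \emph{preference profile} $R$ consists of a finite set $V$ of $n$ voters, a finite set $X$ of $m$ alternatives, and a strict linear order $\succ_v$ on $X$ for each $v\in V$. Both $n$ and $m$ may vary. We write $x\succeq_v y$ if $x\succ_v y$ or $x=y$, and $n_{xy}$ is the number of voters with $x\succ_v y$. The symbols $\E_v$ and $\Pr_v$ refer to a uniformly random voter.

\subsection{Randomized Social Choice Functions}

A \emph{lottery} is a probability distribution $p$ on $X$, and an RSCF $f$ assigns a lottery $f(R)$ to every profile $R$. We write $f(R,x)$ for the probability of $x$. An RSCF is \emph{pairwise} if it depends only on the numbers $n_{xy}$. It is \emph{Condorcet-consistent} if it gives probability $1$ to an alternative $x$ whenever $n_{xy}>n_{yx}$ for all $y\ne x$.

\paragraph{C2ML rules.}
A lottery $p$ is \emph{C2 maximal} if
\begin{equation}\label{eq:ml}
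\sum_{x\in X}p(x)\,(n_{xy}-n_{yx})\ge0\qquad\text{for all }y\in X.
\end{equation}
Such a lottery exists by the minimax theorem and can be found by linear programming. A \emph{C2ML rule} returns a C2 maximal lottery for every profile. Every C2ML rule is Condorcet-consistent, and it is pairwise if ties between maximal lotteries are broken using only the numbers $n_{xy}$.

\subsection{Metric Distortion}

A \emph{weight function} is a non-decreasing concave function $\varphi:[0,1]\to[0,1]$ with $\varphi(0)=0$ and $\varphi(1)=1$. It may be discontinuous at $0$. Throughout the paper, we abbreviate
\[a=\varphi(\tfrac12)\in[\tfrac12,1].\]
For a function $g:V\to\mathbb{R}_{\ge0}$ with values $g_1\ge\dots\ge g_n$, we define
\[
\|g\|_\varphi=\sum_{i=1}^n\Big(\varphi(\tfrac in)-\varphi(\tfrac{i-1}n)\Big)g_i=\int_0^\infty\varphi\big(\Pr\nolimits_v[g(v)>s]\big)\,ds .
\]
The weights are non-negative, non-increasing, and sum to $1$. Thus, $\|\cdot\|_\varphi$ is monotone, positively homogeneous, and subadditive, and it maps a constant function to its value. The $\gamma$-centrum is given by $\varphi_\gamma(u)=\min(u/\gamma,1)$. For $\gamma=1$, this is the \emph{utilitarian} objective.

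As usual, metrics on $V\cup X$ may place distinct points at distance $0$. A metric $d$ is \emph{consistent} with $R$ if $d(v,x)\le d(v,y)$ whenever $x\succ_v y$. The social cost of an alternative is $sc_\varphi(x,d)=\|d(\cdot,x)\|_\varphi$, and that of a lottery is $sc_\varphi(p,d)=\sum_xp(x)\,sc_\varphi(x,d)$. The objective is thus evaluated after the winner has been drawn. The \emph{metric distortion} $\dist_\varphi(f)$ is the smallest $D\in[1,\infty]$ such that
\[
sc_\varphi(f(R),d)\le D\cdot\min_{x\in X}sc_\varphi(x,d)
\]
for all profiles $R$ and all metrics $d$ consistent with $R$.

\section{Analysis of C2ML Rules}

In this section, we compute the metric distortion of C2ML rules for every weight function. Fix a profile, a consistent metric $d$, and an alternative $x^*$. Following \citet{CR22}, we define
\[
t(x)=d(x,x^*),\qquad w(v)=2d(v,x^*),\qquad b(v,x)=\min\{t(y):x\succeq_v y\}.
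\]
If $x\succeq_v y$, then $d(v,x)\le d(v,y)\le \frac12w(v)+t(y)$. Since also $t(x)\le d(v,x)+\frac12w(v)$, we obtain for all $v$ and $x$ that
\begin{equation}\label{eq:basic}
2d(v,x)\le w(v)+2b(v,x)\qquad\text{and}\qquad b(v,x)\le t(x)\le b(v,x)+w(v).
\end{equation}
For a lottery $p$ and a threshold $s\ge0$, we further let
\[
q(s)=p(\{x:t(x)>s\})\qquad\text{and}\qquad r(s)=\Pr\nolimits_v[w(v)>s].
\]
In this notation,
\begin{equation}\label{eq:opt}
2\,sc_\varphi(x^*,d)=\int_0^\infty\varphi(r(s))\,ds .
\end{equation}
Our main technical result bounds the cost of a maximal lottery by an integral of the same kind.

\begin{proposition}\label{prop:main}
If $p$ is C2 maximal, then $q(s)\le2r(s)$ for all $s\ge0$, and every weight function $\varphi$ satisfies
\[
2\,sc_\varphi(p,d)\le\int_0^\infty\Big[(1+a)\,q(s)+\varphi\big(r(s)-\tfrac12q(s)\big)\Big]ds .
\]
\end{proposition}

\begin{proof}[Proof sketch]
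Bounding the norms of $w$ and $2b$ separately is too wasteful, as it assumes that the voters far from $x^*$ also suffer most from the wrong choice. We instead write
\[
w+2b=t+b+z,\qquad\text{where }z=w-(t-b)\ge0.
\]
The first term is the same for all voters and contributes $\int q$. The second one contributes at most $a\int q$ because $p$ is maximal. The main work is to show that the third one contributes at most $\int\varphi(r-q/2)$. The complete proof is in Appendix~\ref{app:proof}.
\end{proof}

We now turn this bound into the exact distortion of C2ML rules.

\begin{theorem}\label{thm:ml}
The following claims hold for every weight function $\varphi$.
\begin{enumerate}
\item[(1)] Every C2ML rule $f$ satisfies $\dist_\varphi(f)=D_\varphi$.
\item[(2)] Every RSCF $f$ that is pairwise or Condorcet-consistent satisfies $\dist_\varphi(f)\ge D_\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
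Since C2ML rules are Condorcet-consistent, the lower bound in Claim (1) follows from Claim (2).

\medskip\noindent\textbf{Claim (1), upper bound:}
We apply Proposition~\ref{prop:main} to an optimal alternative $x^*$. In view of \eqref{eq:opt}, it suffices to show that
\begin{equation}\label{eq:pointwise}
(1+a)q+\varphi(r-\tfrac q2)\le D_\varphi\,\varphi(r)\qquad\text{for all }q,r\in[0,1]\text{ with }q\le2r.
\end{equation}
Let $\delta=r-\frac q2$, and suppose first that $\delta\le\frac12$. Then $r=(1-q)\delta+q(\frac12+\delta)$. By concavity, the definition of $D_\varphi$, and $D_\varphi\ge1$, we get
\begin{align*}
D_\varphi\,\varphi(r)&\ge(1-q)D_\varphi\,\varphi(\delta)+qD_\varphi\,\varphi(\tfrac12+\delta)\\
&\ge(1-q)\varphi(\delta)+q\big(1+a+\varphi(\delta)\big)=(1+a)q+\varphi(\delta).
\end{align*}
If $\delta>\frac12$, we set $q'=2r-1\in(q,1]$. Concavity gives $\varphi(\delta)\le2a\delta=a+a(q'-q)$. The left side of \eqref{eq:pointwise} is therefore at most $(1+a)q'+\varphi(r-\frac{q'}2)$, and the first case applies to $q'$.

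\medskip\noindent\textbf{Claim (2), pairwise RSCFs:}
Fix a rational $\delta\in[0,\frac12]$ and an even $n$ for which $\delta n$ is an integer. For each $x^*\in X$, consider a profile in which half of the voters share a ranking that starts with $x^*$ and the other half report its reverse. All these profiles have $n_{xy}=n/2$ for $x\neq y$, so $f$ returns the same lottery for them. We choose $x^*$ such that its probability is at most $1/m$.

Next, we place $x^*$ at the point $0$ of the real line and all other alternatives at $2$. The voters who rank $x^*$ last are at $1$. Of the remaining voters, $\delta n$ are at $-1$ and the others are at $0$. This metric is consistent with the profile. The cost of $x^*$ is $\varphi(\frac12+\delta)$, and every other alternative costs $1+a+\varphi(\delta)$. Hence,
\[
\dist_\varphi(f)\ge\Big(1-\frac1m\Big)\frac{1+a+\varphi(\delta)}{\varphi(\frac12+\delta)} .
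\]
The claim follows by letting $m$ grow and using that $\varphi$ is continuous on $(0,1]$.

\medskip\noindent\textbf{Claim (2), Condorcet-consistent RSCFs:}
Take two alternatives $x^*$ and $x$ at the points $0$ and $2$, and rational numbers $\delta\ge0$ and $\eta>0$ with $\delta+\eta\le\frac12$. A $(\frac12+\eta)$-fraction of the voters is at $1$ and prefers $x$. A $\delta$-fraction is at $-1$, and the remaining voters are at $0$. Then $f$ selects $x$, which gives the ratio
\[
\frac{1+\varphi(\frac12-\eta)+\varphi(\delta)}{\varphi(\frac12+\delta+\eta)}.
\]
We let $\eta$ tend to $0$ and take the supremum over $\delta$.
\end{proof}

\paragraph{Remark 1.}
The choices $\delta=0$ and $\delta=\frac12$ show that $D_\varphi\ge1+\max(1/a,2a)\ge1+\sqrt2$. Conversely, concavity gives $1+\varphi(\delta)\le2\varphi(\frac{1+\delta}2)\le2\varphi(\frac12+\delta)$, so $D_\varphi\le3$. C2ML rules thus have a distortion of at most $3$ for all ordered weighted social costs simultaneously. The additive bound of \citet{GHK18} only yields $5$.

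\paragraph{Remark 2.}
The formula is sensitive to the shape of $\varphi$ and not only to $a$. For every proper mixture of the maximum and the average cost, we have $\varphi(u)=\beta+(1-\beta)u$ for $u>0$ and some $\beta\in(0,1)$. Letting $\delta$ tend to $0$ gives $D_\varphi=3$ in this case. By contrast, Theorem~\ref{thm:centrum} shows that $D_\varphi<3$ for every $\gamma$-centrum with $\frac12<\gamma<1$.

\section{Comparison with Arbitrary RSCFs}

We next drop the restriction to pairwise information. For many objectives, access to the full rankings turns out to be of no help in the worst case.

Our lower bounds use the \emph{$(1,3)$-metric centered at an alternative $y$} \citep{CR22}. It is defined by $d(v,x)=1$ if $x\succeq_v y$ and $d(v,x)=3$ otherwise, while any two distinct voters and any two distinct alternatives have distance $2$. This metric is consistent with the profile, and
\begin{equation}\label{eq:13}
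sc_\varphi(y,d)=1\qquad\text{and}\qquad sc_\varphi(x,d)=1+2\varphi(n_{yx}/n)\quad\text{for }x\ne y.
\end{equation}

\begin{theorem}\label{thm:all}
Let $\varphi$ be a weight function and $f$ an RSCF.
\begin{enumerate}
\item[(1)] It holds that $\dist_\varphi(f)\ge1+2a$. In particular, C2ML rules are optimal among all RSCFs if
\[1+a+\varphi(\delta)\le(1+2a)\,\varphi(\tfrac12+\delta)\qquad\text{for all }\delta\in[0,\tfrac12].\]
\item[(2)] If $a<1$ and $\dist_\varphi(f)=1+2a$, then the utilitarian distortion of $f$ is at least $3$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Claim (1):}
Consider two voters with opposite rankings of $m$ alternatives, and let $y$ be an alternative with probability at most $1/m$. By \eqref{eq:13}, the $(1,3)$-metric centered at $y$ gives a distortion of at least $1+2a(1-1/m)$. We then let $m$ grow. The displayed condition says that $D_\varphi=1+2a$, so the second sentence follows from Theorem~\ref{thm:ml}.

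\medskip\noindent\textbf{Claim (2):}
Fix a rational $\eta\in(0,\frac12)$, and let the alternatives be $x^*$ and a set $B$ of size $k$. A $(\frac12-\eta)$-fraction of the voters ranks $x^*$ first, and the other voters rank it last. Within each of these two groups, half of the voters order $B$ in one fixed way and the other half in the reverse way. Let $R$ be this profile, let $\varepsilon=f(R,x^*)$, and choose $y\in B$ with $f(R,y)\le1/k$. The $(1,3)$-metric centered at $y$ shows that
\[
1+2a=\dist_\varphi(f)\ge1+2a-\frac{2a}k+2\varepsilon\big(\varphi(\tfrac12+\eta)-a\big).
\]
By concavity, $\varphi(\frac12+\eta)-a\ge2\eta(1-a)>0$. Hence, $\varepsilon$ tends to $0$ as $k$ grows.

Now place $x^*$ and the voters who rank it first at $0$, the other voters at $1$, and $B$ at $2$. This metric gives a utilitarian distortion of at least $(1-\varepsilon)(\frac32-\eta)/(\frac12+\eta)$. The claim follows by letting first $k\to\infty$ and then $\eta\to0$.
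\end{proof}

For the centrum objectives, the sufficient condition in Claim (1) is also necessary. To prove this, we use that there is an RSCF with a utilitarian distortion of at most $2.1248$ \citep[Theorem~1]{CFH26}. Any bound below $1+\sqrt2$ would suffice.

\begin{theorem}\label{thm:centrum}
For the $\gamma$-centrum, every C2ML rule has a metric distortion of
\[
D_{\varphi_\gamma}=\begin{cases}3&\text{if }0<\gamma\le1/2,\\ 1+1/\gamma&\text{if }1/2\le\gamma\le1/\sqrt2,\\ 1+2\gamma&\text{if }1/\sqrt2\le\gamma\le1.\end{cases}
\]
This is optimal among all RSCFs if and only if $\gamma\le1/\sqrt2$.
\end{theorem}

\begin{proof}
Let $\varphi=\varphi_\gamma$. If $\gamma\le\frac12$, then $a=1$ and $D_\varphi=3=1+2a$. Suppose now that $\gamma\ge\frac12$. Then $a=1/(2\gamma)$, and $\varphi(u)\le2au$ with equality for $u\le\frac12$. The numerator in \eqref{eq:D} is affine in $\delta$ and the denominator is concave, so the supremum is attained at an endpoint. This gives
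\[D_\varphi=1+\max(1/a,2a)=1+\max(2\gamma,1/\gamma).\]
The formula now follows from Theorem~\ref{thm:ml}, and the optimality for $\gamma\le1/\sqrt2$ from Theorem~\ref{thm:all}.

It remains to construct a better RSCF when $\gamma>1/\sqrt2$. Let $f$ be a C2ML rule, and let $g$ be an RSCF with a utilitarian distortion of at most $1+2\lambda$, where $\lambda=0.5624<\gamma$. Fix a profile $R$, a consistent metric $d$, and an optimal alternative $x^*$.

Since $\varphi$ is $2a$-Lipschitz, the integrand in Proposition~\ref{prop:main} is non-decreasing in $q$. Substituting $q=\min(1,2r)$ yields
\[
2\,sc_\varphi(f(R),d)\le\int_0^\infty K(r(s))\,ds,\qquad K(u)=\begin{cases}2(1+a)u&\text{if }u\le\frac12,\\ 1+2au&\text{if }u\ge\frac12.\end{cases}
\]

To bound the cost of $g$, we consider the distances $d'(v,x)=\frac12w(v)+b(v,x)$. They are consistent with $R$. By \eqref{eq:basic}, all voters $v,v'$ and alternatives $x,y$ satisfy
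\[
d'(v,x)\le\tfrac12w(v)+t(x)\le\tfrac12w(v)+w(v')+b(v',x)\le d'(v,y)+d'(v',y)+d'(v',x).
\]
Thus, $d'$ extends to a metric by taking shortest paths. As $b(v,x^*)=0$, the utilitarian guarantee of $g$ for $d'$ implies that $\E_{x\sim g(R)}\E_v\,b(v,x)\le\lambda\,\E_v\,w(v)$. Combining this with \eqref{eq:basic} and $\|b(\cdot,x)\|_\varphi\le2a\,\E_v\,b(v,x)$, we get
\[
2\,sc_\varphi(g(R),d)\le\int_0^\infty\big[\varphi(r(s))+4a\lambda\,r(s)\big]ds .
\]

Finally, consider the RSCF $(1-\varepsilon)f+\varepsilon g$, and let
\[
D'=\max\big\{(1-\varepsilon)(1+2\gamma)+\varepsilon(1+2\lambda),\ (1-\varepsilon)(1+1/\gamma)+\varepsilon(1+2\lambda/\gamma)\big\}.
\]
The inequality $(1-\varepsilon)K(u)+4a\varepsilon\lambda u\le(D'-\varepsilon)\varphi(u)$ holds for $u\in\{0,\frac12,1\}$. Its left side is affine between these points and its right side is concave, so it holds on $[0,1]$. By \eqref{eq:opt}, the mixture has a distortion of at most $D'$. Since $\lambda<\gamma$ and $1/\gamma<2\gamma$, we have $D'<1+2\gamma$ for all sufficiently small $\varepsilon>0$.
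\end{proof}

\paragraph{Remark 3.}
Randomization is essential for distortion below $3$. On the Condorcet cycle with $m$ voters and $m$ alternatives, every alternative $x$ has a predecessor $y$ with $n_{yx}=m-1$. By \eqref{eq:13}, every deterministic rule therefore has a distortion of at least $3$ for every $\varphi$. For the $\gamma$-centrum with $\frac12<\gamma<1$, C2ML rules beat all deterministic rules while using only pairwise information. This is impossible for the utilitarian objective.

\paragraph{Remark 4.}
The distortion of C2ML rules is not monotone in $\gamma$. It equals $3$ at $\gamma=\frac12$ and at $\gamma=1$, and it takes the value $1+\sqrt2$ at $\gamma=1/\sqrt2$. By Remark~1, no ordered weighted social cost gives a smaller value.

\section{Conclusion}

We have determined the metric distortion of C2ML rules for all ordered weighted social costs and shown that these rules are always optimal among pairwise RSCFs. For many inequality-averse objectives, including the $\gamma$-centrum for all $\gamma\le1/\sqrt2$, they are optimal among all RSCFs. Thus, whether established rules lose anything in terms of metric distortion depends on the objective. For the centrum objectives with $\frac12<\gamma\le1/\sqrt2$, it is the rules designed for the sum that are suboptimal.

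Three questions remain open. The first is the optimal distortion of the $\gamma$-centrum for $\gamma>1/\sqrt2$, which contains the utilitarian problem. The second is whether the condition in Theorem~\ref{thm:all} is necessary for the optimality of C2ML rules for every weight function. The third is whether these rules match the distortion of a Condorcet winner for all monotone symmetric norms.

\appendix

\section{Proof of Proposition 1}\label{app:proof}

Throughout this appendix, $p$ is a C2 maximal lottery. We first prove two lemmas that do not involve a metric. For disjoint sets $A,B\subseteq X$, let
\[
N(A,B)=\sum_{x\in A,\ y\in B}p(x)\,p(y)\,\frac{n_{xy}}n ,
\]
so that $N(A,B)+N(B,A)=p(A)p(B)$. A \emph{representative} of a non-empty set $A$ is a random element of $A$. It is drawn from $p$ conditioned on $A$ if $p(A)>0$, and it is an arbitrary fixed element otherwise. Representatives are independent of each other and of the random voter $v$.

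The first lemma records standard consequences of maximality.

\begin{lemma}\label{lem:balance}
For every non-empty set $A\subseteq X$ with complement $\bar A$ and representative $\ell$, it holds that
\begin{enumerate}
\item[(1)] $N(A,\bar A)=N(\bar A,A)=\frac12p(A)p(\bar A)$, and
\item[(2)] $\E\big[p(\{x\in\bar A:x\succ_v\ell\})\big]\ge\frac12p(\bar A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The average of the left side of \eqref{eq:ml} over $y\sim p$ is $0$ by skew-symmetry. Hence, \eqref{eq:ml} is an equality whenever $p(y)>0$. We multiply \eqref{eq:ml} by $p(y)$ and sum over $y\in A$. The terms with $x\in A$ cancel, so $N(\bar A,A)=N(A,\bar A)$, which proves Claim (1).

If $p(A)>0$, the expectation in Claim (2) equals $N(\bar A,A)/p(A)=\frac12p(\bar A)$. If $p(A)=0$, it equals $\sum_xp(x)n_{x\ell}/n$, which is at least $\frac12$ by \eqref{eq:ml}.
\end{proof}

The second lemma is the key to the proof. We will apply it to the alternatives at low, medium, and high distance from $x^*$.

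\begin{lemma}\label{lem:sandwich}
Let $X$ be the disjoint union of sets $L$, $M$, and $H$, where $L\ne\emptyset$. For each voter $v$, let
\[
S_v=\{x\in M\cup H:\ h\succeq_v x\succ_v\ell\text{ for some }h\in H\text{ and }\ell\in L\}.
\]
Then $\E_v\,p(S_v)\ge\frac12p(H)$.
\end{lemma}

\begin{proof}
We may assume that $p(H)>0$. Let $h$ and $\ell$ be representatives of $H$ and $L$. The set $S_v$ contains every element of $H$ that $v$ ranks above $\ell$. It also contains every element of $M$ that $v$ ranks above $\ell$ but not above $h$. Therefore,
\begin{align}
p(S_v)&\ge p(\{x\in M\cup H:x\succ_v\ell\})-p(\{x\in M:x\succ_v h\}),\label{eq:first}\\
p(S_v)&\ge p(\{x\in H:x\succ_v\ell\}).\label{eq:second}
\end{align}

\emph{Case 1: $N(M,H)\le\frac12p(M)p(H)$.} We take expectations in \eqref{eq:first} and apply Claim (2) of Lemma~\ref{lem:balance} to $L$. This gives
\[
\E_v\,p(S_v)\ge\frac{p(M)+p(H)}2-\frac{N(M,H)}{p(H)}\ge\frac{p(H)}2 .
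\]

\emph{Case 2: $N(M,H)>\frac12p(M)p(H)$.} Then $N(H,M)<\frac12p(H)p(M)$. Claim (1) of Lemma~\ref{lem:balance} for $H$ implies that $N(H,L)>\frac12p(H)p(L)$. In particular, $p(L)>0$. Taking expectations in \eqref{eq:second} gives $\E_v\,p(S_v)\ge N(H,L)/p(L)>\frac12p(H)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We write $\E_x$ for the expectation over $x\sim p$, and we define
\[
e(v,x)=t(x)-b(v,x)\qquad\text{and}\qquad z(v,x)=w(v)-e(v,x).
\]
Both functions are non-negative by \eqref{eq:basic}. Moreover, $2d(v,x)\le w(v)+2b(v,x)=t(x)+b(v,x)+z(v,x)$. Since $t(x)$ does not depend on $v$ and $\E_x\,t(x)=\int q$, subadditivity yields
\begin{equation}\label{eq:split}
2\,sc_\varphi(p,d)\le\int_0^\infty q(s)\,ds+\E_x\|b(\cdot,x)\|_\varphi+\E_x\|z(\cdot,x)\|_\varphi .
\end{equation}
We show that $q\le2r$ in Step 1 and bound the last two terms in Steps 2 and 3. The inequalities $q\le2r$ and \eqref{eq:beta} go back to the utilitarian analysis of \citet{CRWW24}.

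\medskip\noindent\textbf{Step 1: $q(s)\le2r(s)$.}
We apply Lemma~\ref{lem:sandwich} with $L=\{x^*\}$ and $H=\{x:t(x)>s\}$. If $S_v\ne\emptyset$, then $h\succ_v x^*$ for some $h\in H$. In this case, $b(v,h)=0$, so $w(v)\ge t(h)>s$ by \eqref{eq:basic}. Hence, $r(s)\ge\E_v\,p(S_v)\ge\frac12q(s)$. In particular, the function
\[
\delta(s)=r(s)-\tfrac12q(s)
\]
is a non-negative step function with bounded support.

\medskip\noindent\textbf{Step 2: $\E_x\|b(\cdot,x)\|_\varphi\le a\int q$.}
Fix $s\ge0$, let $A=\{x:t(x)\le s\}$, and let $\ell$ be a representative of $A$. Define $\beta_x=\Pr_v[b(v,x)>s]$. We have $\beta_x=0$ for $x\in A$. If $b(v,x)>s$, then $v$ ranks all of $A$ above $x$, and in particular $\ell\succ_v x$. Claim (2) of Lemma~\ref{lem:balance} thus shows that
\begin{equation}\label{eq:beta}
\sum_{x\notin A}p(x)\,\beta_x\le\tfrac12q(s).
\end{equation}
Since $p(X\setminus A)=q(s)$, Jensen's inequality gives $\E_x\,\varphi(\beta_x)\le q(s)\,\varphi(\frac12)$. Integrating over $s$ completes this step.

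\medskip\noindent\textbf{Step 3: $\E_x\|z(\cdot,x)\|_\varphi\le\int\varphi(\delta(s))\,ds$.}
We may replace $\varphi$ by $u\mapsto\min(\varphi(u),nu)$, as this leaves $\|\cdot\|_\varphi$ unchanged and does not increase the right side. The new function is concave, non-decreasing, and Lipschitz. It can therefore be written as $\int\min(u,\gamma)\,\kappa(d\gamma)$ for a finite measure $\kappa$ on $(0,1]$. By linearity, it suffices to prove for every $\gamma\in(0,1]$ that
\begin{equation}\label{eq:goal}
\E_x\int_0^\infty\min\big(\Pr\nolimits_v[z(v,x)>s],\gamma\big)\,ds\le\int_0^\infty\min(\delta(s),\gamma)\,ds .
\end{equation}

Fix $\gamma$, and let $T=\{s\ge0:\delta(s)\le\gamma\}$. Let $\theta<\infty$ be the Lebesgue measure of $[0,\infty)\setminus T$. The right side of \eqref{eq:goal} equals $\gamma\theta+\int_T\delta$. Splitting the integral at $s=\theta$ shows that the left side is at most $\gamma\theta+\E_x\E_v(z(v,x)-\theta)^+$. This is the usual bound on the conditional value at risk \citep{RU00}. It therefore remains to prove that
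\begin{equation}\label{eq:goal2}
\E_x\E_v\,(z(v,x)-\theta)^+\le\int_T\delta(s)\,ds .
\end{equation}

Let $G(s)$ denote the Lebesgue measure of $T\cap[0,s]$. This function is non-decreasing and $1$-Lipschitz, and it satisfies $\max(0,s-\theta)\le G(s)\le s$. Moreover, it maps the Lebesgue measure on $T$ to the Lebesgue measure on $[0,\infty)$. From $w-\theta\le G(w)$, we obtain that
\[
(z-\theta)^+\le\big(G(w)-e\big)^+=G(w)-\min\big(e,G(w)\big).
\]
Since $\E_v\,G(w(v))=\int_Tr$, inequality \eqref{eq:goal2} follows once we show that
\begin{equation}\label{eq:goal3}
\E_x\E_v\min\big(e(v,x),G(w(v))\big)\ge\frac12\int_Tq(s)\,ds .
\end{equation}

For each $s\in T$, we apply Lemma~\ref{lem:sandwich} to the sets
\[
L=\{y:t(y)\le G(s)\},\qquad M=\{y:G(s)<t(y)\le s\},\qquad H=\{y:t(y)>s\}.
\]
They partition $X$ because $G(s)\le s$, and $x^*\in L$. Denoting the resulting sets by $S_v(s)$, we get
\begin{equation}\label{eq:credit}
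\int_T\E_v\,p(S_v(s))\,ds\ge\frac12\int_Tq(s)\,ds .
\end{equation}

Now fix a voter $v$ and an alternative $x$, and abbreviate $b=b(v,x)$ and $w=w(v)$. We bound the measure of the set of $s\in T$ with $x\in S_v(s)$. For every such $s$, there are $h\in H$ and $\ell\in L$ with $h\succeq_v x\succ_v\ell$. This has two consequences.
\begin{itemize}
\item Since $x\succ_v\ell$ and $x\notin L$, we have $b\le G(s)<t(x)$. The set in question thus has measure at most $t(x)-b=e(v,x)$.
\item Since $h\succeq_v x$, we have $b(v,h)\le b$. Inequality \eqref{eq:basic} then gives $s<t(h)\le b+w$. Hence, $b\le G(s)\le G(b+w)\le b+G(w)$, and the set has measure at most $G(w)$.
\end{itemize}
By Fubini's theorem, the left side of \eqref{eq:credit} is therefore at most the left side of \eqref{eq:goal3}. This proves \eqref{eq:goal3} and completes Step 3.

\medskip
Substituting the bounds of Steps 2 and 3 into \eqref{eq:split} proves the proposition.
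\end{proof}

\end{document}
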